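\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bZ{\mathbb{Z}}\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}\def\bF{\mathbb{F}}
\def\fm{\mathfrak{m}}\def\ve{\varepsilon}
\def\rC{\mathrm{C}}\def\CT{\mathrm{CT}}\def\LT{\mathrm{LT}}
\def\Pic{\mathrm{Pic}}\def\Res{\mathrm{Res}}\def\Tr{\mathrm{Tr}}
\title{\bf The Range of the Hypergeometric Construction\\ of K3 Surface Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki and Takada obtain automorphisms of non-projective K3 surfaces from
hypergeometric groups with unimodular lattices. We remove both hypotheses and
characterize the groups and the automorphisms that then occur. Almost all Salem
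numbers of each even degree from $4$ to $20$ are realized, and in the projective
case we find all special eigenvalues compatible with positive entropy. In the
unimodular setting we give infinite families, and one hypergeometric group that
contains every K3 surface automorphism.
\end{abstract}

\section{Introduction}

How much of the dynamics on K3 surfaces can be reached from hypergeometric groups?
Iwasaki and Takada \cite{IT} showed that the groups of Levelt and of Beukers and
Heckman \cite{BH} produce automorphisms of the kind discovered by McMullen
\cite{Mc1}. Their construction assumes that the hypergeometric lattice is
unimodular and that the surface is non-projective. The examples in
\cite{IT,IT2,Iw} form finite lists found by computer. The projective case and the
occurrence of finite order automorphisms are left open in \cite{IT}. In this
article we drop the two assumptions and determine the range of the construction.

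A {\sl K3 lattice} is an even unimodular lattice $M$ of signature $(3,19)$. A Hodge
structure on $M$ determines the Picard lattice $\Pic=M\cap H^{1,1}$ and the Weyl
group $W$, generated by the reflections in the {\sl roots}, that is, the
$(-2)$-vectors of $\Pic$. A Hodge isometry $F$ is {\sl positive} if it preserves
the positive cone of $H^{1,1}_{\bR}$. We write $\lambda(F)$ for its spectral radius
and $\delta(F)$ for its {\sl special eigenvalue}, the eigenvalue on $H^{2,0}$. The
same notation applies to an automorphism $f$ of a K3 surface $X$, whose entropy is
$\log\lambda(f)$. If $F$ is positive, a unique element of the coset $WF$ preserves
a given Weyl chamber. By the Torelli theorem and the surjectivity of the period map
\cite[Chap.~VIII]{BHPV}, this element is $f^*$ for a K3 surface automorphism $f$,
which we call the {\sl lift} of $F$.

Let $\varphi,\psi\in\bZ[z]$ be coprime monic polynomials of degree $2N$ of the form
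\[
\varphi(z)=(z^2-1)z^{N-1}\Phi(w),\qquad \psi(z)=z^N\Psi(w),\qquad w=z+z^{-1}.
\]
Their companion matrices $A$ and $B$ generate the hypergeometric group $H$. The
matrix $A^{-1}B$ is the reflection in a vector $r$. The lattice
$L=\bZ[A]r=\bZ[B]r$ carries a unique $H$-invariant form with $(r,r)=2$. It is even,
and it is unimodular exactly when $\Res(\varphi,\psi)=\pm1$
\cite[Theorem 1.1]{IT}. For the application to K3 surfaces it is enough that $L$
has a unimodular overlattice, and our first result says when it does.

Put $\Delta=w^2-4$. Let $Q\in\bZ[w]$ be monic, with simple roots different from
$\pm2$. Each finite place $v$ of a factor of the algebra $E=\bQ[w]/(Q)$ lies over a
maximal ideal $\fm$ of $\bZ[w]$. For $t\in E^\times$ we form the product of Hilbert
symbols
\[
c_{\fm}(Q;t)=\prod_{v\mid\fm}(t,\Delta)_v .
\]

\begin{theorem}\label{thm:criterion}
Suppose that $\Psi$ has simple roots. Then $L$ has an $H$-stable even unimodular
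overlattice if and only if
\begin{enumerate}
\item $|\Psi(2)|$, $|\Psi(-2)|$ and $\Psi(2)\Psi(-2)$ are squares, and
\item $c_{\fm}(\Psi;\Phi)=1$ for each of the finitely many maximal ideals $\fm$
containing $\Psi$ and $\Delta\Phi$.
\end{enumerate}
\end{theorem}

Multiple roots are covered by Remark \ref{rem:multiple}. When $\Delta\notin\fm$,
condition 2 says that $z^2-wz+1$ splits modulo $\fm$ or that $\Phi$ and $\Psi$ have
even intersection multiplicity at $\fm$.

Now let $N=11$. Suppose that $L$ or $L(-1)$ lies in an $H$-stable K3 lattice $M$,
and that $F=A$ or $F=B$ is a positive Hodge isometry for some Hodge structure on
$M$. The signature and the condition on $F$ depend only on $L\otimes\bR$, and are
decided by the index formulas of \cite[\S4]{IT}. We call the lift of such an $F$ a
{\sl hypergeometric automorphism}. The construction in \cite[Theorem 1.6]{IT} is the
case in which $M=L(\pm1)$ and the surface is non-projective.

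\begin{theorem}\label{thm:range}
An automorphism $f$ of a K3 surface $X$, projective or not, is hypergeometric if
and only if some $F\in Wf^*$ has a cyclic vector in $H^2(X,\bQ)$. For such an $F$
the following hold.
\begin{enumerate}
\item $\delta(f)=\delta(F)\ne\pm1$. The Picard number of $X$ is
$22-\deg\delta(f)$, and $X$ is projective exactly when $\delta(f)$ is a root of
unity.
\item $\lambda(f)\le\lambda(F)$, and $f$ has finite order if $F$ has.
\item Let $\lambda(F)>1$, and let $v_\pm$ be eigenvectors for $\lambda(F)^{\pm1}$
in the closed positive cone. Then $\lambda(f)=\lambda(F)$ if and only if no root
$u$ satisfies $(u,v_+)(u,v_-)<0$. This always holds if $X$ is non-projective.
\end{enumerate}
\end{theorem}

For instance, every automorphism whose characteristic polynomial is a Salem
polynomial of degree $22$ is hypergeometric. This covers all ten examples in
\cite[Table 4]{Mc1}, five of which are recovered in \cite[\S10]{IT}. The next two
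theorems describe the invariants that occur.

\begin{theorem}\label{thm:nonproj}
Let $\lambda$ be a Salem number of degree $d$ with $4\le d\le22$, let $R(w)$ be the
minimal polynomial of $\lambda+\lambda^{-1}$, and let $\delta$ be a conjugate of
$\lambda$ on the unit circle. There is a hypergeometric automorphism $f$ with
$\lambda(f)=\lambda$ and $\delta(f)=\delta$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $d=4$, $12$ or $20$;
\item[$(b)$] $d\le18$ and $|R(-1)|$ is not of the form $x^2+xy+y^2$ with
$x,y\in\bZ$;
\item[$(c)$] $d=22$ and $|R(2)|$, $|R(-2)|$ are squares.
\end{enumerate}
For $d\le12$ one can choose $f$ with a rotation domain of rank $1$. In each degree
$d\le20$ these cases include a set of Salem numbers of density one. On the other
hand, infinitely many Salem numbers of degree $18$ are realized on non-projective
K3 surfaces, but by no hypergeometric automorphism of such a surface.
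\end{theorem}

Density refers to the ordering by size. The condition in $(c)$ is necessary for any
K3 surface automorphism \cite{GM}. Without the hypergeometric requirement, the
realization of Salem numbers on non-projective K3 surfaces is the subject of work
by Bayer-Fluckiger and Taelman \cite{BT}, Bayer-Fluckiger \cite{BF1} and Takada
\cite{Ta1,Ta2}. In particular the isometries that we use for $d=22$ and $d=20$ are
theirs. Below, $\phi$ is Euler's function.

\begin{theorem}\label{thm:proj}
There is a hypergeometric automorphism of positive entropy whose special eigenvalue
has finite order $m$ if and only if
\[
m\ge3,\qquad \phi(m)\le20,\qquad m\ne33,\ 44,\ 66 .
\]
For each such $m$ there are examples with $\lambda(f)=\lambda(F)>1$ on infinitely
many projective K3 surfaces.
\end{theorem}

The cyclotomic polynomials that occur on transcendental lattices, for arbitrary
automorphisms, were determined by Bayer-Fluckiger \cite{BF2}. Our last two results
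lie entirely within the unimodular setting of \cite{IT}. We write $\rC_k(z)$ for
the $k$-th cyclotomic polynomial and $\CT_k(w)$ for the minimal polynomial of
$2\cos(2\pi/k)$.

\begin{theorem}\label{thm:pencil}
For each $\rho=0,2,4,6,8$, unimodular hypergeometric lattices of rank $22$ yield
automorphisms of positive entropy on infinitely many non-projective K3 surfaces of
Picard number $\rho$. Explicit families are given in \eqref{eqn:pencil}. For
$\rho=2$ these automorphisms have a rotation domain of rank $1$.
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $\Phi=\CT_{66}$ and $\Psi=\Delta\cdot\CT_{14}\cdot\CT_{42}-\CT_{66}$. Then
$M=L(-1)$ is a K3 lattice, and $A$ lifts to an automorphism of order $66$. Moreover
$H$ is the group $O^+(M)$ of all isometries that preserve the orientation of
positive $3$-planes. Hence, under any marking, every automorphism of every K3
surface acts on $H^2$ by an element of $H$.
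\end{theorem}

An automorphism of order $66$ was constructed by Kond\=o \cite{Ko}. The equality
$H=O^+(M)$ rests on a theorem of Ebeling \cite{Eb}.

Three questions remain open. We do not know whether Theorem \ref{thm:pencil} holds
for $\rho\ge10$. We do not know whether exceptions like those of degree $18$ exist
in degrees $6$, $8$, $10$, $14$, $16$. Finally, our rotation domains, which come
from a theorem of Iwasaki \cite{Iw}, have rank $1$. We do not prove that infinitely
many K3 surfaces carry Siegel disks, which have rank $2$.

The article is arranged as follows. Section \ref{sec:lattice} develops the lattice
theory and proves Theorem \ref{thm:criterion}. Theorems \ref{thm:range},
\ref{thm:nonproj} and \ref{thm:proj} are proved in \S\ref{sec:synthesis},
\S\ref{sec:nonproj} and \S\ref{sec:proj}. The unimodular examples occupy
\S\ref{sec:unimodular}. No computer calculation is used.

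\section{Unimodular Overlattices}\label{sec:lattice}

The twisting of lattices goes back to \cite{Mc1,GM}. The local arguments below
follow the approach of \cite{BT}, and Lemma \ref{lem:signs} is a simple case of the
local-global method of \cite{BF1}. We write $U$ for the even unimodular lattice of
signature $(1,1)$.

\subsection{Residue Forms}

Let $\Lambda=\bZ[z,z^{-1}]$, with the involution $\bar z=z^{-1}$. For a monic
$Q\in\bZ[w]$ let $[g]_Q$ be the sum of the residues of $g\,dw/Q$ at the roots of
$Q$. For $t\in\bZ[w]$ define
\begin{align*}
L_A(Q;t)&=\Lambda/((z-z^{-1})Q), & (x,y)&=[\,t(x\bar y+\bar xy)\,]_{\Delta Q},\\
L_B(Q;t)&=\Lambda/(Q), & (x,y)&=[\,t(x\bar y+\bar xy)\,]_{Q}.
\end{align*}
These forms are even, and multiplication by $z$ preserves them. By
\cite[Theorem 1.1]{IT}, the numbers $(A^kr,r)$ and $(B^kr,r)$ for $k\ge1$ are the
coefficients of $z^{-k}$ in the expansions of $\psi/\varphi$ and $\varphi/\psi$ at
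infinity. Since
\[
\frac{\psi}{\varphi}\,\frac{dz}{z}=\frac{\Psi\,dw}{\Delta\Phi},\qquad
\frac{\varphi}{\psi}\,\frac{dz}{z}=\frac{\Phi\,dw}{\Psi},
\]
sending $r$ to $1$ identifies $(L,A)$ with $L_A(\Phi;\Psi)$ and $(L,B)$ with
$L_B(\Psi;\Phi)$.

The lattice $M(Q):=L_A(Q;1)$ is always unimodular. Indeed, up to the involution and
a power of $z$, its form is the residue pairing on the quotient of $\bZ[z]$ by a
monic polynomial, and that pairing is perfect.

Suppose now that $Q$ has simple roots different from $\pm2$, and put
$E=\bQ[w]/(Q)$. The space $V(Q;t):=L_B(Q;t)\otimes\bQ$ makes sense for any
$t\in E^\times$. It is the algebra $E[\sqrt\Delta]$ with the form
$\Tr(tx\bar y/Q')$, and it depends only on $t$ modulo norms. We have
\begin{equation}\label{eqn:split}
L_A(Q;t)\otimes\bQ=V(Q;t/\Delta)\oplus\langle2t(2)Q(2)\rangle
\oplus\langle-2t(-2)Q(-2)\rangle,
\end{equation}
where $z$ acts on the two lines by $1$ and $-1$. Over $\bR$, a root in $(-2,2)$
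contributes a definite plane and a real root outside $[-2,2]$ a hyperbolic plane.
The sign of each definite plane or line in $L_A(Q;t)\otimes\bR$ is the sign of the
residue of $t/(\Delta Q)$ at the corresponding root.

\subsection{Twisting}

Call a quadratic space over $\bQ$ or $\bQ_p$ with an isometry {\sl good} if it
contains a stable even unimodular lattice. All our isometries preserve some
lattice, so a rational space is good exactly when it is good at every $p$.

\begin{lemma}\label{lem:enlarge}
In a good space, every stable even lattice $N$ of any rank is contained in a stable
even unimodular lattice. In particular, if $N$ is unimodular then $N^\perp$ is good.
\end{lemma}

\begin{proof}
Let $M$ be stable, even and unimodular, and let $N^\vee$ be the set of vectors
pairing integrally with $N$. The lattice $M'=N+(M\cap N^\vee)$ is stable and even.
Its dual is $N^\vee\cap(M+N)$, which equals $M'$ because $N\subset N^\vee$.
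\end{proof}

\begin{lemma}\label{lem:unipotent}
Let $V,V'$ be quadratic spaces over $\bQ_p$ of the same determinant, with
semisimple isometries having the same characteristic polynomial, congruent modulo
$p$ to a power of $z-1$ or of $z+1$. Suppose that the $(-1)$-eigenspaces have the
same determinant and that $V$ is good. Then $V'$ is good if and only if
$V\cong V'$ as quadratic spaces.
\end{lemma}

\begin{proof}
An even unimodular $\bZ_p$-lattice is determined by its rank and determinant, which
gives the necessity.

Conversely let $V\cong V'$, and let $M$ be maximal among the stable integral
lattices in $V'$. Then $D=M^\vee/M$ has no nonzero stable totally isotropic
subgroup. So every stable subgroup is an orthogonal summand, and $D$ is a
semisimple module. Thus $pD=0$ and the isometry acts on $D$ by $\pm1$. Hence $D$ is
anisotropic. Its class in the Witt group of $\bF_p$ depends only on the quadratic
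space, so it vanishes, and $D=0$. This settles the case of odd $p$.

For $p=2$ we use \cite[Theorem 8.1]{BT}: a space over $\bQ_2$ with an isometry of
determinant $1$ is good if and only if it has a stable unimodular lattice, it has
an even unimodular lattice, and the spinor norm of the isometry has even valuation.
By Zassenhaus's formula \cite[Theorem 8.5]{BT}, the spinor norm depends only on the
characteristic polynomial and the determinant of the $(-1)$-eigenspace. So $V'$ is
good if the isometries have determinant $1$. Otherwise add to both spaces
$U\otimes\bQ_2$ with the exchange of the two isotropic generators, and remove it
afterwards by Lemma \ref{lem:enlarge}.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $V_0$ be a space with an isometry of order at most $2$, and suppose that
$V=V(Q;s)\oplus V_0$ is good at $p$. Then $V'=V(Q;st)\oplus V_0$ is good at $p$ if
and only if $c_{\fm}(Q;t)=1$ for all $\fm\ni p$.
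\end{proposition}

\begin{proof}
The operator $w$ is self-adjoint. So $V\otimes\bQ_p$ and each stable lattice in it
split orthogonally into components indexed by the ideals $\fm\ni p$, and we may
treat each $V_{\fm}$ separately.

Let $\Delta\in\fm$. The spaces $V_{\fm}$ and $V'_{\fm}$ have the same dimension and
determinant, and their Hasse invariants differ by the factor $c_{\fm}(Q;t)$
\cite[Theorem 4.3]{BCM}. Lemma \ref{lem:unipotent} gives the assertion.

Let $\Delta\notin\fm$ and put $k=\bZ[w]/\fm$. If $z^2-wz+1$ splits over $k$, then
$t$ is a norm at all $v\mid\fm$ and there is nothing to prove. Otherwise
$k'=\Lambda/\fm\Lambda$ is a quadratic extension of $k$. Every stable integral
lattice $M\subset V_{\fm}$ is even, because for $p=2$ the operator $w$ is
invertible on $M$ and $(x,x)=2(zw^{-1}x,x)$. The parity of the $\Lambda$-length of
$M^\vee/M$ does not depend on $M$. For maximal $M$ this module is an anisotropic
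Hermitian space over $k'$, so its length is at most $1$. Thus $V_{\fm}$ is good
exactly when the length is even, and likewise for $V'_{\fm}$.

After multiplying $t$ by a square we may assume $t\in\bZ[w]$. Twisting by $t$
replaces $M^\vee$ by $t^{-1}M^\vee$. This increases the length by
$\sum_{v\mid\fm}v(t)[k_v:k]$, where $k_v$ is the residue field of $v$. On the other
hand $E_v[\sqrt\Delta]$ is unramified over $E_v$, and is a field exactly when
$[k_v:k]$ is odd. Hence $(t,\Delta)_v=(-1)^{v(t)[k_v:k]}$, and the assertion
follows.
\end{proof}

\begin{lemma}\label{lem:base}
If $|Q(2)|$, $|Q(-2)|$ and $Q(2)Q(-2)$ are squares, then $V(Q;1)$ is good.
\end{lemma}

\begin{proof}
By \eqref{eqn:split} we have $M(Q)\otimes\bQ=V(Q;1/\Delta)\oplus\bQ e_+\oplus\bQ e_-$
with $(e_+,e_+)=-(e_-,e_-)=\pm2$. The vectors $(e_+\pm e_-)/2$ span a stable copy
of $U$, so $V(Q;1/\Delta)$ is good by Lemma \ref{lem:enlarge}. As $-\Delta$ is the
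norm of $z-z^{-1}$, this space is the negative of $V(Q;1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The reflection in $r$ preserves every lattice between $L$ and $L^\vee$. By Lemma
\ref{lem:enlarge}, the required overlattice therefore exists exactly when
$(L\otimes\bQ,B)=V(\Psi;\Phi)$ is good. Gross and McMullen \cite{GM} showed that the
characteristic polynomial $\psi$ of an isometry of an even unimodular lattice of
rank $2N$ has $|\psi(1)|$, $|\psi(-1)|$ and $(-1)^N\psi(1)\psi(-1)$ all squares. So
condition 1 is necessary. When it holds, apply Lemma \ref{lem:base} and Proposition
\ref{prop:twist} with $Q=\Psi$ and $t=\Phi$. The symbol $c_{\fm}$ is trivial unless
$\fm$ contains $\Psi$ and $\Delta\Phi$.
\end{proof}

\begin{remark}\label{rem:multiple}
If $\Psi$ has multiple roots, put $n=\Res(\Delta\Phi,\Psi)$ and choose $k\in\bZ$
such that $\tilde\Psi=\Psi+8kn^2$ has simple roots. For $p\nmid2n$ the lattice
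$L\otimes\bZ_p$ is unimodular. For $p\mid2n$ the polynomial $\tilde\Psi$ is $\Psi$
times the square of a unit in $\bZ_p[w]/(\Delta\Phi)$, so $L_A(\Phi;\Psi)$ and
$L_A(\Phi;\tilde\Psi)$ are isomorphic over $\bZ_p$. The arguments above are local.
Hence the theorem remains true if condition 2 is replaced by
$c_{\fm}(\tilde\Psi;\Phi)=1$ for all $\fm\ni2n$.
\end{remark}

\subsection{Change of Signs}

A place $v$ is {\sl non-split} if $\Delta$ is not a square at $v$. Two irreducible
factors of $Q$ are {\sl linked} if they have non-split places over a common maximal
ideal. The {\sl index} of a space of signature $(p,q)$ is $p-q$.

\begin{lemma}\label{lem:signs}
Let $V(Q;s)\oplus V_0$ be good. Prescribe new signs at the roots of $Q$ in
$(-2,2)$ so that the new index is divisible by $8$. Call an irreducible factor of
$Q$ odd if the sign changes at an odd number of its roots. Then the number of odd
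factors is even. If there are none, or if the linking graph is connected, then some
good space $V(Q;st)\oplus V_0$ has the prescribed signs.
\end{lemma}

\begin{proof}
A good space has index divisible by $8$, and each change alters the index by
$\pm4$. This proves the first claim.

Join the odd factors in pairs by paths in the linking graph. For each edge mark the
two non-split places that define it, and count the marks modulo $2$. Mark also the
real places where the sign changes. Each factor now has an even number of marked
places, all non-split. By \cite[71:19]{OM} there is $t\in E^\times$ with
$(t,\Delta)_v=-1$ exactly at the marked places. An even number of them lie over
each $\fm$, so Proposition \ref{prop:twist} applies.
\end{proof}

\section{Synthesis of Automorphisms}\label{sec:synthesis}

A root $u$ with $(u,v_+)(u,v_-)<0$ is called {\sl obstructing}. This notion is due
to McMullen \cite{Mc2}, as is its role in deciding whether an isometry preserves a
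chamber.

\begin{proof}[Proof of Theorem \ref{thm:range}]
The vector $r$ is cyclic for $A$ and $B$, so the condition is necessary.

Conversely let $F\in Wf^*$ have a cyclic vector, and put $M=H^2(X,\bZ)$. The
non-cyclic vectors form a finite union of hyperplanes in $M\otimes\bC$. Write
$M=U\oplus M'$, with isotropic generators $e,e'$ of $U$ such that $(e,e')=1$. The
vectors
\[
e-\bigl(1+\tfrac12(x,x)\bigr)e'+x,\qquad x\in M',
\]
have square $-2$. Their coordinates are linearly independent polynomials in $x$, so
one of these vectors, say $r$, is cyclic. Let $\sigma$ be the reflection in $r$. Of
$F$ and $F\sigma$, let $A$ be the one of determinant $-1$ and $B$ the other. Their
characteristic polynomials are anti-palindromic and palindromic, and
$A^{-1}B=\sigma$.

A subspace stable under $F$ and $\sigma$ contains $r$ or is orthogonal to $r$, so
it is the whole space or zero. Thus $\langle A,B\rangle$ is irreducible. By
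\cite[\S3]{BH} the two polynomials are coprime, and the pair $(A,B)$ is conjugate
to the pair of their companion matrices. The invariant form is unique up to a
scalar, so $\bZ[A]r\subset M$ is $L(-1)$. Hence $f$ is hypergeometric.

Every eigenspace of $F$ is a line, and $H^{2,0}\oplus H^{0,2}$ is an orthogonal
summand. So $\delta(F)$ is a simple eigenvalue different from $\pm1$. The group $W$
fixes $H^{2,0}$. The rest of assertion 1 is \cite[Theorem 7.4]{IT}, which holds for
any Hodge isometry of a K3 lattice with a simple special eigenvalue $\ne\pm1$. That
theorem also shows that in the non-projective case $\delta(F)$ is conjugate to
$\lambda(F)$, and that $\Pic$ is negative definite and orthogonal to $v_\pm$.

Let $\mathbb H$ be the hyperbolic space of unit vectors in the positive cone. The
infimum of $d(x,Fx)$ on $\mathbb H$ is $\log\lambda(F)$. Let $\pi$ send a point of
$\mathbb H$ to its unique $W$-translate in the closed K\"ahler chamber. This map
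does not increase distances, and $\pi F=f^*\pi$. Hence $\lambda(f)\le\lambda(F)$.
If $F$ has finite order, it fixes a point $x$. Then $f^*$ fixes $\pi x$, so it lies
in a compact group and has finite order.

Let $\lambda(F)>1$. A root is obstructing exactly when its mirror crosses the axis
of $F$. If there is no such root, the axis lies in one closed chamber. Then $\pi$
maps it onto a geodesic which $f^*$ translates by $\log\lambda(F)$. If there is one,
with reflection $s$, choose $x$ on the axis so that its mirror separates $x$ from
$Fx$. Then
\[
\log\lambda(f)\le d(\pi x,\pi Fx)\le d(x,sFx)<d(x,Fx)=\log\lambda(F). \qedhere
\]
\end{proof}

\begin{remark}
In the projective case the lift is found in finitely many steps. Take $h\in\Pic$
inside the chamber. Only finitely many mirrors separate $h$ from $Fh$, and
composing $F$ with the reflection in one of them lowers the positive integer
$(h,Fh)$.

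The entropy can be lost completely. Take the Coxeter element of
$E_{10}(-1)=U\oplus E_8(-1)$, and add Kond\=o's isometry of $U^2\oplus E_8(-1)$ with
characteristic polynomial $\rC_{42}$ \cite{Ko}. The sum $F$ has a cyclic vector,
and $\lambda(F)$ is Lehmer's number. But $F$ acts on $\Pic=E_{10}(-1)$ by an
element of $W$, so its lift has finite order.
\end{remark}

We shall use Theorem \ref{thm:range} as follows. Let $F$ be an isometry of a K3
lattice with simple eigenvalues, one of them real and greater than $1$. Suppose
that the real plane belonging to non-real eigenvalues $\delta^{\pm1}$ is positive
definite. Take the $\delta$-eigenline as $H^{2,0}$. Then $F$ is a positive Hodge
isometry, and its lift is hypergeometric.

\section{The Non-Projective Case}\label{sec:nonproj}

We need a standard source of Salem trace polynomials; compare \cite{GM,MS}.

\begin{lemma}\label{lem:salem}
Let $R_0,G\in\bZ[w]$ be coprime, with $R_0$ monic of degree $n$. Suppose that $G$
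has degree $n-1$, positive leading coefficient, and simple roots, all in $[-2,2]$.
For large $a\in\bZ$ the polynomial $R=R_0-aG$ has one large positive root and one
real root near each root of $G$. If the latter lie in $(-2,2)$, then $R$ is
irreducible for large $a$, and so is a Salem trace polynomial.
\end{lemma}

\begin{proof}
The location of the roots is clear. By Kronecker's theorem, an irreducible factor
not vanishing at the large root is one of finitely many $\CT_k$. Each of them
divides $R$ for at most one $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonproj}]
We prescribe the sign $+$ at $\delta+\delta^{-1}$ and the sign $-$ at all other
roots in $(-2,2)$.

{\bf 1. Construction.} In case $(c)$ both $R(2)$ and $R(-2)$ are negative, so
Lemmas \ref{lem:base} and \ref{lem:signs} give a good space $V(R;t)$ of signature
$(3,19)$.

In cases $(a)$ and $(b)$ choose $Q$ among
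\[
R,\qquad R\cdot\CT_3,\qquad R\cdot\CT_3\cdot\CT_6,\qquad R\cdot\CT_3\cdot\CT_{12}
\]
so that $n=\deg Q$ is $2$, $6$ or $10$. For $d=4,12,20$ we have $Q=R$. The linking
graph is connected in the other cases too. Indeed $\CT_3$, $\CT_6$ and $\CT_{12}$
each have a place over $(2,w+1)$ with residue field $\bF_2$, and these places are
non-split. Condition $(b)$ gives a prime $p\equiv2\bmod3$ that divides $R(-1)$ to
an odd power. Then $R$ has a place over $(p,w+1)$ of odd residue degree. As
$z^2+z+1$ is irreducible modulo $p$, this links $R$ to $\CT_3=w+1$.

Since $Q(2)<0<Q(-2)$, both lines in \eqref{eqn:split} for $M(Q)$ are negative. The
prescribed signature is $(3,2n-1)$, whose index is divisible by $8$. Lemma
\ref{lem:signs} gives an even unimodular lattice of this signature with an
isometry. If $n=6$, add $E_8(-1)$ with a Coxeter element, whose characteristic
polynomial is $\rC_{30}$. If $n=2$, add also a second copy with the negative of a
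Coxeter element, whose characteristic polynomial is $\rC_{15}$.

In every case we obtain an isometry of a K3 lattice with simple eigenvalues. By
Theorem \ref{thm:range} its lift has the required invariants.

{\bf 2. Rotation domains.} Iwasaki \cite[Theorem 1.2]{Iw} proves the following.
Suppose that $\delta(f)$ is conjugate to a Salem number and that $\Pic$ is
non-degenerate. Then an $f$-invariant connected component of the union of the
$(-2)$-curves lies in a rotation domain of rank $1$ if it has type $D$ or $E$, or
if it has type $A$ and $f$ acts non-trivially on its diagram. For $d\le12$ we have
$n\le6$, so there is an invariant component of type $E_8$.

{\bf 3. Density.} The number of Salem numbers of degree $d$ up to $T$ is asymptotic
to a positive multiple of $T^{d/2}$ \cite{GG}. The $d/2$ lower coefficients of
their polynomials $R$ are $O(T)$. For a prime $p$, the condition that $p$ divides
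$R(-1)$ exactly once is a congruence condition modulo $p^2$ of density $(p-1)/p^2$.
The sum of these densities over $p\equiv2\bmod3$ diverges. Hence the condition in
$(b)$ fails for only $o(T^{d/2})$ polynomials.

{\bf 4. Exceptions of degree $18$.} Let
\[
R=(w-a)\,w(w^2-1)(w+2)\,\CT_{24}(w)-1,
\]
where $a$ is large and $\ell=-R(2)=24a-47$ is prime. There are infinitely many such
$a$ by Dirichlet's theorem. Since $R<0$ on $(-\infty,-2]$, Lemma \ref{lem:salem}
shows that $R$ belongs to a Salem number $\lambda$ of degree $18$.

We first realize $\lambda$ on a non-projective surface; this also falls under
\cite{BF1,Ta2}. Let $V$ be the rational span of $M(R)(-1)\oplus U$, with the trivial
action on $U$. It is good, and over each $\bQ_p$ it is isometric to the span of a
K3 lattice. By \eqref{eqn:split},
\[
V=V(R;-1/\Delta)\oplus\langle-2\rangle\oplus V^+,
\]
where $V^+$ is the fixed space, of dimension $3$. The place $v_0$ over $(\ell,w-2)$
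has $v_0(\Delta)=1$, so it is non-split. We can therefore give the first summand
the prescribed signs by a twist $t$ which is a norm at all finite places other than
$v_0$. The space $V(R;-t/\Delta)\oplus\langle-2\rangle$ has signature $(3,16)$. By
the Hasse--Minkowski theorem it embeds, with codimension $3$, in the rational span
$V'$ of a K3 lattice. Extend the isometry by the identity on the complement.

For each $p$, the components of $V$ and $V'$ at the ideals $\fm\ne(p,w-2)$ are
isomorphic together with their isometries. The remaining components are isometric
by Witt cancellation. So $V'$ is good by Lemma \ref{lem:unipotent}. In the
resulting Hodge structure $\Pic$ spans the $(\pm1)$-eigenspaces, which are negative
definite. The lift is thus non-projective, with spectral radius $\lambda$.

Suppose now that $\lambda$ is realized by a non-projective hypergeometric
automorphism, the lift of $F=A$ or $B$. The characteristic polynomial of $F$ is the
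Salem polynomial times a product of cyclotomic polynomials of total degree $4$. If
$F=B$, then $\ell$ divides $\Psi(2)$ exactly once, contrary to condition 1 of
Theorem \ref{thm:criterion}.

So $F=A$ and $\Phi=(w-c)R$ with $c\in\{0,\pm1\}$. Choose $t=\pm\Psi$ such that
$t(2)$ and $t(-2)$ are squares. The $(\pm1)$-eigenlines lie in $\Pic\otimes\bQ$ and
are negative. By \eqref{eqn:split} this forces
$M\otimes\bQ=L_A(\Phi;t)\otimes\bQ$. Comparison with $M(\Phi)$ in Proposition
\ref{prop:twist} gives $c_{\fm}(\Phi;t)=1$ for all $\fm$. As $R(c)=-1$, no ideal
$(p,w-c)$ contains $R$. Thus $(t(c),c^2-4)_p=1$ for all $p$, and $t(c)>0$ by the
product formula. The plane belonging to $c$ has the sign of
$t(c)/((c^2-4)R(c))>0$. This is impossible, because it lies in $\Pic\otimes\bR$.
\end{proof}

\section{The Projective Case}\label{sec:proj}

We remove obstructing roots by changing the lattice at a split prime and passing to
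a power of the isometry. This idea is due to Brandhorst \cite{Br}. Here the prime
and the power are chosen so that the special eigenvalue survives. In this section
Salem polynomials may have degree $2$.

\begin{lemma}\label{lem:start}
Let $m$ be as in Theorem \ref{thm:proj}. There are a Salem polynomial $S$, a prime
$p\equiv1\bmod m$, and a good space $(V,F_0)$ of signature $(3,19)$ such that
\begin{enumerate}
\item the characteristic polynomial of $F_0$ is $\rC_mS$ or $(z^2-1)\rC_mS$;
\item the kernel of $\rC_m(F_0)$ has signature $(2,\phi(m)-2)$;
\item some primitive $m$-th root of unity in $\bF_p$ is a simple root of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prescribe the sign $+$ at one root of $\CT_m$ and the sign $-$ at all other roots
in $(-2,2)$.

Suppose $\phi(m)\le18$ and put $n=10-\phi(m)/2$. Take a prime $p\equiv1\bmod m$, an
element $\zeta\in\bF_p^\times$ of order $m$, and an integer $b>2$ congruent to
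$\zeta+\zeta^{-1}$. Let $G\in\bZ[w]$ have degree $n-1$, positive leading
coefficient, and simple rational roots in $(-2,2)$ which are not roots of $\CT_m$.
For large $a\in p\bZ$ the polynomial
\[
R=(w-b)(w-b-1)^{n-1}-aG
\]
is a Salem trace polynomial by Lemma \ref{lem:salem}. Its Salem polynomial $S$
satisfies condition 3.

In $M(R\cdot\CT_m)$ both lines of \eqref{eqn:split} are negative. The sign at a root
$\theta$ of $\CT_m$ is that of $G(\theta)\CT_m'(\theta)$. We can make an odd number
of these signs positive. For $n=1$ five of the nine are positive. For $n\ge2$,
moving a root of $G$ across one $\theta$ changes the parity. Then $\CT_m$ is not an
odd factor in the sense of Lemma \ref{lem:signs}, hence neither is $R$. That lemma
provides $V$.

The remaining values are $m=25$ and $50$. Take $Q=(w-7)\CT_{25}$ and
$Q=(w-3)\CT_{50}$ respectively. The pair $(Q(2),Q(-2))$ is $(-25,-9)$ or
$(-1,-25)$, so $V(Q;1)$ is good by Lemma \ref{lem:base}. The linear factor has no
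root in $(-2,2)$, so neither factor is odd, and Lemma \ref{lem:signs} provides $V$.
With $\ve=(1+\sqrt5)/2$, the roots of $S$ are $\ve^{\pm4}$ or $\ve^{\pm2}$. The
prime $p=3001$ divides the $25$th Fibonacci number $75025$ but not the fifth. So
$-\ve^2$ has order $25$ in $\bF_p^\times$. Hence $\ve^4$ has order $25$ and $\ve^2$
has order $50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We begin with the necessity. By Theorem \ref{thm:range} we have $m\ge3$, and the
surface is projective of Picard number $22-\phi(m)$, so $\phi(m)\le20$. The
determinant of $\Pic^\perp$ is $\rC_m(1)\rC_m(-1)$ modulo squares. For $m=33,44,66$
this number is $1$. Then $\Pic$ is an isotropic lattice of rank $2$, whose
orthogonal group is finite, and the entropy is zero.

For the converse take $(V,F_0)$ and $p$ from Lemma \ref{lem:start}. Write $V=T\oplus N$
with $T=\ker\rC_m(F_0)$, and let $H^{2,0}$ be a positive eigenline in
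$T\otimes\bC$. Let $\zeta\in\bZ_p$ be the root of unity that lifts the one in
condition 3, and let $\alpha\in\bZ_p$ be the root of $S$ congruent to it. The
corresponding component $V_{\fm}$ has a basis of isotropic eigenvectors
\[
x,x^*\in T\otimes\bQ_p,\qquad y,y^*\in N\otimes\bQ_p,\qquad (x,x^*)=(y,y^*)=1,
\]
with eigenvalues $\zeta,\zeta^{-1},\alpha,\alpha^{-1}$.

Fix an $F_0$-stable K3 lattice in $V$. For $j\ge0$ define $M_j$ by replacing its
component in $V_{\fm}$ with
\[
\langle x+y,\ p^jy\rangle_{\bZ_p}\oplus\langle x^*,\ p^{-j}(y^*-x^*)\rangle_{\bZ_p}.
\]
The two summands are isotropic and dual to each other, so $M_j$ is a K3 lattice.
Its Picard lattice is
\[
\Pic_j=M_j\cap N=\{u\in\Pic_0:(u,y^*)\in p^j\bZ_p\},
\]
which has index $p^j$ in $\Pic_0$.

Choose $k>0$ with $k\equiv1\bmod2m$ and $p^j\mid k$. Then $\zeta^k=\zeta$ and
$\alpha^k\equiv\zeta\bmod p^j$. So $F=F_0^k$ preserves the first summand, hence its
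dual, hence $M_j$. The eigenvalues of $F$ are simple, because a power of a Salem
number has the same degree. Its special eigenvalue has order $m$.

The mirrors of $\Pic_0$ are locally finite, and the axis of $F_0$ is compact modulo
$F_0$. So the obstructing roots in $\Pic_0$ form finitely many $F_0$-orbits. Such a
root $u$ has $(u,y^*)\ne0$. Indeed, the vectors of $N$ orthogonal to $y^*$ form a
stable subspace that does not contain the simple summand $\ker S(F_0)$, and they
are therefore orthogonal to $v_\pm$. The valuation of $(u,y^*)$ is constant on each
orbit, since $\alpha$ is a unit. Hence $\Pic_j$ has no obstructing root for large
$j$.

By Theorem \ref{thm:range} the lift of $F$ is then hypergeometric and projective,
with $\lambda(f)=\lambda(F)>1$. The surfaces are pairwise non-isomorphic, because
the lattices $\Pic_j$ have different determinants.
\end{proof}

\section{Unimodular Hypergeometric Lattices}\label{sec:unimodular}

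Recall from \cite[\S5]{IT} that $L$ is unimodular exactly when $\Psi(2)$, $\Psi(-2)$
and $\Res(\Phi,\Psi)$ are $\pm1$. Also, for $k>l$ we have $\Res(\CT_k,\CT_l)=\pm1$
unless $k/l$ is a prime power.

\subsection{Infinite Families}

Let $\LT=(w+1)(w^2-1)(w^2-4)-1$ be Lehmer's trace polynomial. For $a\in\bZ$ put
\[
Y=(w^2-4)(w^2-1)(w^2+w-1),\qquad Z=(w-a)Y+\LT,
\]
and let $G=\CT_{30}=w^4+w^3-4w^2-4w+1$. Take $Q$ and $D$ from the following table,
in which $k$ is the number of common roots of $Q$ and $Y$.
\[
\begin{array}{c|l|l|l}
k & Q & D & \text{roots of }Q\\ \hline
0 & w^3-3w-1 & w^2-w-1 & 1.88,\ -0.35,\ -1.53\\
1 & (w+1)(w^2-3) & 2w^2-w-4 & 1.73,\ -1,\ -1.73\\
2 & w(w^2+w-1) & 2w^2+w-1 & 0.62,\ 0,\ -1.62\\
3 & (w+1)(w^2+w-1) & 3w^2+2w-2 & 0.62,\ -1,\ -1.62
\end{array}
\]
In each row $J=(GD+1)/Q$ lies in $\bZ[w]$. The roots of $Q$ interlace those of $G$,
which are approximately $1.96$, $0.21$, $-1.34$, $-1.83$. Define monic polynomials
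of degrees $10$ and $11$ by
\begin{equation}\label{eqn:pencil}
\Phi=QZ+DY,\qquad \Psi=GZ+JY .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Since $QJ-GD=1$, we have $(\Phi,\Psi)=(Z,Y)=(\LT,Y)$ as ideals of $\bZ[w]$. The value
of $\LT$ is $-1$ at $\pm1,\pm2$, and is $(3\pm\sqrt5)/2$ at the other two roots of
$Y$. So this is the unit ideal. Also $\Psi(\pm2)=-1$. Hence $L$ is unimodular for
every $a$.

Let $a$ be large and consider
\[
g=\frac{\Phi}{QY}=w-a+\frac{\LT}{Y}+\frac{D}{Q}.
\]
The residues of $\LT/Y$ at $2,-2,1,-1$ are $-\frac1{60},\frac1{12},\frac16,\frac16$,
and the other two are $(3\pm\sqrt5)/10$. The residue of $D/Q$ at a root $c$ is
$-1/(G(c)Q'(c))$, which is positive by interlacing. Thus $g$ has $9-k$ poles $c$,
and its residue $\kappa_c$ is positive except at $c=2$.

Near each pole there is a zero $\theta_c=c+\kappa_c/a+O(a^{-2})$. It lies in
$(-2,2)$, also for $c=\pm2$, and $g'(\theta_c)$ has the sign of $-\kappa_c$. By Lemma
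\ref{lem:salem}, $\Phi$ is $\gcd(Q,Y)$ times a Salem trace polynomial of degree
$10-k$, whose large root is $a+O(1)$.

The identity $Q\Psi-G\Phi=Y$ gives
\[
\frac{\Psi}{\Delta\Phi}=\frac{G}{\Delta Q}+\frac{1}{\Delta Q^2g}.
\]
The residue of this function at $\theta_c$ has the sign of $\kappa_c$. At $\pm2$ the
residue is $\pm1/(4Q(\pm2))>0$. At a common root $c$ of $Q$ and $Y$, let $\kappa'$
and $\kappa''$ be the residues of $D/Q$ and $\LT/Y$. The residue there is
\[
\frac{1}{(4-c^2)Q'(c)^2}\left(\frac1{\kappa'}-\frac1{\kappa'+\kappa''}\right)>0 .
\]
So the only negative residue in $[-2,2]$ is at $\theta_2$. Hence $L(-1)$ is a K3
lattice, and $A$ is a positive Hodge isometry with
$\delta(A)+\delta(A)^{-1}=\theta_2$. Its lift is non-projective, of Picard number
$2k+2$.

Next, $\Psi/(GY)=w-a+\LT/Y+J/G$ has ten poles, with the same residues at $\pm2$ as
$g$. So $\Psi$ is a Salem trace polynomial of degree $11$, again with large root
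$a+O(1)$. As $L(-1)$ has signature $(3,19)$, exactly one of the ten definite planes
of $B$ is positive. Thus $B$ lifts to an automorphism with Picard number $0$.

In all five families $\lambda(f)=a+O(1)$. Let $X$ be one of the surfaces and $f'$
any automorphism of $X$. The commutator of $f$ and $f'$ fixes $H^{2,0}$, so it is
trivial on $\Pic^\perp$. Hence $f'$ multiplies $v_+$ by $\lambda(f')^{\pm1}$. These
multipliers form a subgroup of $\bR_{>0}$. It is discrete, because only finitely
many Salem numbers of degree at most $22$ lie below a given bound. So finitely many
surfaces account for only $O(\log T)$ spectral radii up to $T$, and each family
contains infinitely many surfaces.

Finally let $k=0$. By \cite[Theorem 1.5]{IT}, $\Pic$ has the basis $s,As$, where $s$
is the class of $\Phi$ in $L_A(\Phi;\Psi)$, and $A^2s=s$. Since $\Phi(2)=-1$ and
$\Phi(-2)=3$, the residues of $\Phi\Psi/\Delta$ at $2$ and $-2$ are $\frac14$ and
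$\frac34$. So $(s,s)=2$ and $(s,As)=-1$ in $L$. Thus $\Pic$ has type $A_2$, and $f$
exchanges the two $(-2)$-curves. Iwasaki's theorem, quoted in \S\ref{sec:nonproj},
gives the rotation domain.
\end{proof}

\subsection{A Group Containing All Automorphisms}

We use the following form of Ebeling's theorem on complete vanishing lattices
\cite[\S5.3]{Eb}. Let $\Sigma$ be a set of $(-2)$-vectors that generates a K3
lattice $M$ and is a single orbit of the group $\Gamma$ generated by the reflections
in its elements. Suppose that $\Sigma$ contains the vanishing cycles in a primitive
copy of the Milnor lattice of an isolated surface singularity in $\bC^3$ which is
not simple, parabolic or hyperbolic. Then $\Gamma=O^+(M)$.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
We have $\Psi(\pm2)=-1$ and $\Res(\Phi,\Psi)=\pm1$, so $L$ is unimodular. With
$x=-1/z$ we find
\[
\frac{\psi}{\varphi}=\frac{(z^2-1)\rC_{14}\rC_{42}}{\rC_{66}}-\frac{1}{z-z^{-1}}
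=\frac{(1+x)(1-x^{11})(1-x^{21})}{1-x^{33}}+\frac{x}{1-x^2}.
\]
Put $r_k=(-A)^kr$ for $k\in\bZ/66\bZ$. Expanding in $x$, we see that $(r_k,r_0)$ in
$L$ equals $\eta_k$ for even $k$ and $\eta_k+1$ for odd $k$, where
\[
\eta_k=\begin{cases}
\phantom{-}2 & k\equiv0\bmod33,\\
\phantom{-}1 & k\equiv\pm1\bmod33,\\
-1 & k\equiv\pm11,\ \pm12\bmod33,\\
\phantom{-}0 & \text{otherwise}.
\end{cases}
\]

Consider in $M=L(-1)$ the twenty vectors $r_{22i+12j}$ with $0\le i\le1$ and
$0\le j\le9$. Two distinct ones have product $1$ if their labels $(i,j)$ differ by
$\pm(1,0)$ or $\pm(0,1)$, product $-1$ if the labels differ by $\pm(1,1)$, and
product $0$ otherwise. This is Gabrielov's intersection matrix \cite{Ga} for a
distinguished basis of vanishing cycles of $x_1^2+x_2^3+x_3^{11}$. The Milnor lattice
of this singularity is unimodular of signature $(2,18)$, so the singularity is not
simple, parabolic or hyperbolic. The index of $M$ is divisible by $8$, so $M$ has
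signature $(3,19)$.

By \eqref{eqn:split}, the fixed line of $A$ in $M$ is positive and the
$(-1)$-eigenline is negative. Hence the kernel of $\rC_{66}(A)$ has signature
$(2,18)$, and $A$ is a positive Hodge isometry whose special eigenvalue has order
$66$. Since $\rC_{66}(\pm1)=1$, the Picard lattice is a unimodular summand, so it is
$U$. Only the identity preserves a chamber of $U$. Thus the lift has order $66$.

Let $\Gamma\subset H$ be generated by the reflections in the $r_k$, and let $\Sigma$
be the union of the $\Gamma$-orbits of the $r_k$. The set $\Sigma$ generates $M$. It
is a single orbit, because $(r_{k+5},r_k)=\pm1$ and $5$ is prime to $66$. Ebeling's
theorem gives $\Gamma=O^+(M)$. Both $A$ and the reflection in $r$ lie in $O^+(M)$,
so $H=O^+(M)$. Every K3 surface automorphism preserves the orientation of positive
$3$-planes, which proves the last assertion.
\end{proof}

\end{document}
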